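\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{T:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\B{\mathcal B}
\newcommand\Z{\mathbb Z}
\newcommand\ball[1]{\mathbf B(#1)}
\newcommand\D{\langle\Delta\rangle}

\title[Genericity of pseudo-Anosov braids: a short proof]
{On the genericity of pseudo-Anosov braids:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Caruso and Wiest: pseudo-Anosov
braids are exponentially generic in the balls of the braid group with
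$n\geqslant3$ strands, for Garside's generators. The proof rests on a word of
two letters which no triangle of normal form paths can bypass. It uses only the
Garside normal form and the fact that a braid fixing a curve commutes with the
Dehn twist about that curve.
\end{abstract}

\maketitle

\section{Introduction}

In the article \cite{CW}, which builds on \cite{Caruso}, S.~Caruso and B.~Wiest
showed that almost every element of a large ball in the braid group $\B_n$ is
pseudo-Anosov. Here the generators are the simple braids, and $\ball l$ will
denote the ball of radius~$l$ around the identity in the corresponding Cayley
graph. We give a short and self-contained proof of their theorem, with explicit
constants:

\begin{maintheorem}
Let $n\geqslant3$ and $\theta=(1-(n!)^{-8})^{1/40}<1$. The braids which are not
pseudo-Anosov make up a proportion at most $5(l+1)(2l+1)\,\theta^l$
of~$\ball l$. In particular, this proportion decays exponentially with~$l$.
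\end{maintheorem}

The technical refinement stated in \cite{CW}, on non-intrusive conjugations to
rigid braids, comes out of the same proof (Corollary~\ref{C:rigid}).

The original argument first conjugates a generic braid to a rigid one, by means
of ``blocking braids''. It then applies a criterion from \cite{Caruso}, which
depends on the structure theorem of Gonz\'alez-Meneses and Wiest for reducible
rigid braids \cite{GMW} and on a theorem of Bernardete, Gutierrez and Nitecki
on round curves \cite{BGN}. The counting is done by Perron--Frobenius theory. A
second approach \cite{Wiest,CalvezWiest} goes through the hyperbolicity of the
additional length graph. Arbitrary finite generating sets have been treated by
Choi \cite{Choi} and, with an exponential rate in acylindrically hyperbolic
groups, by Ding and Yang \cite{DY}. These results are far more general, and they
rely on the theory of contracting and WPD elements.

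None of these tools is needed here. We count the occurrences of one two-letter
word, called a \emph{gate}, along normal form paths. In a triangle of such
paths, all but two of the gates on one side also lie on the other sides. It
follows quickly that a braid commuting with a standard Dehn twist has at most
four gates, whereas the powers of a generic braid have arbitrarily many, from
any base point.

Several ideas are borrowed. Gates are a variant of the blocking braids
of~\cite{CW}, and the invariant path of Lemma~\ref{L:axis} is the rigid
conjugate of that paper in geometric form. Lemma~\ref{L:gate} is also close to
\cite[Section~3]{CalvezWiest}, where normal form paths are forced to follow the
axis of a special element. Paths modulo~$\Delta$ appear there and in
Bestvina's work~\cite{Bestvina}. Our two permutations, and
Lemma~\ref{L:bridge}, are adapted from \cite[Section~3]{Caruso}. Counting the
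copies of a fixed word is a device of Brooks~\cite{Brooks}. The main saving
comes from Lemma~\ref{L:twist}, which takes the place of the whole theory of
reducible braids.

Section~\ref{S:def} collects the standard facts that we use.
Section~\ref{S:gates} introduces gates and states a criterion for a braid to be
pseudo-Anosov, and Section~\ref{S:proof} proves it. In Section~\ref{S:generic}
we count the braids which satisfy the criterion. Section~\ref{S:further}
contains the refinement mentioned above.

\section{Definitions}\label{S:def}

We fix $n\geqslant3$ and put $I=\{1,\dots,n-1\}$. Let $\Delta_j$ be the positive
half-twist on the first $j$ strands, and let $\Delta=\Delta_n$. The automorphism
$\tau(x)=\Delta^{-1}x\Delta$ sends $\sigma_i$ to $\sigma_{n-i}$, and $\Delta^2$
is central.

By the Nielsen--Thurston classification \cite{FM}, a braid which is not
pseudo-Anosov has a positive power which is central, or which fixes the isotopy
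class of a simple closed curve enclosing $j$ punctures, with
$2\leqslant j\leqslant n-1$. In the latter case this power commutes with the
Dehn twist about the curve, which is conjugate to~$\Delta_j^{\pm2}$. In both
cases we obtain the only topological fact that we need:
\begin{itemize}
\item[(NT)] If $x$ is not pseudo-Anosov, then there are $N\geqslant1$,
$g\in\B_n$ and $j\in\{2,\dots,n-1\}$ such that $g^{-1}x^Ng$ commutes
with~$\Delta_j^2$.
\end{itemize}

We write $x\preccurlyeq y$ if $x^{-1}y$ is a positive braid. A braid $s$ is
\emph{simple} if $1\preccurlyeq s\preccurlyeq\Delta$, and a \emph{letter} is a
simple braid other than $1$ and~$\Delta$. For a positive braid~$z$, let
\[
S(z)=\{i\in I:\ \sigma_i^{-1}z\text{ is positive}\},\qquad
F(z)=\{i\in I:\ z\sigma_i^{-1}\text{ is positive}\}.
\]
Reading words backwards defines an anti-automorphism $z\mapsto\bar z$, which
exchanges $S$ and~$F$. A word $x_1\cdots x_r$ in the letters is \emph{normal} if
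$S(x_{i+1})\subset F(x_i)$ for all $i<r$. The following facts are classical; see
\cite{EM} or \cite[Chapter~9]{Epstein}.
\begin{itemize}
\item[(G1)] Simple braids correspond bijectively to permutations. List the final
positions of the strands of~$s$ as $\pi(1),\dots,\pi(n)$. The crossings of $s$
correspond to the inversions of this list. We have $i\in S(s)$ exactly when
$\pi(i)>\pi(i+1)$, and $i\in F(s)$ exactly when $i+1$ comes before $i$ in the
list. If $s$ is a letter, then so is $\partial s=s^{-1}\Delta$, and
$S(\partial s)=I\setminus F(s)$.
\item[(G2)] Every braid can be written uniquely as
$x=x_1\cdots x_r\Delta^\epsilon$, with $\epsilon\in\Z$ and $x_1\cdots x_r$ a
normal word, which we call the normal word of~$x$. The \emph{infimum}
$\epsilon$ and the \emph{supremum} $\epsilon+r$ are the best exponents in
$\Delta^\epsilon\preccurlyeq x\preccurlyeq\Delta^{\epsilon+r}$. If $\epsilon=0$
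and $r\geqslant1$, then $S(x)=S(x_1)$.
\item[(G3)] Two positive braids $y,z$ have a greatest common prefix $y\wedge z$.
For positive~$z$, each of the conditions $S(z)=I$ and $F(z)=I$ is equivalent to
$\inf z>0$.
\end{itemize}
It is convenient for us to put the power of $\Delta$ on the right in (G2);
moving it to the left applies $\tau^\epsilon$ to each letter. By (G3), the
positive prefixes and suffixes of a braid of infimum~$0$ have infimum~$0$.

If $z$ is positive and $s$ is a letter with $S(z)\subset F(s)$, then $\inf z=0$
and $s$ followed by the normal word of $z$ is normal, so $S(sz)=S(s)$. Read
backwards, this says:
\begin{equation}\label{E:suffix}
F(z)\subset S(s)\quad\Longrightarrow\quad F(zs)=F(s).
\end{equation}

\begin{definition}[paths]
A \emph{vertex} is a coset $g\D$, usually denoted simply by~$g$. Given a braid
$g$ and letters $s_1,\dots,s_r$, the sequence of vertices
$g,\,gs_1,\,\dots,\,gs_1\cdots s_r$ is a \emph{path} with $r$ edges, which
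\emph{reads} $s_1\cdots s_r$ from~$g$. It is \emph{normal} if this word is
normal.
\end{definition}

The word is determined by the path and the representative~$g$, and replacing $g$
with $g\Delta$ applies $\tau$ to each letter. Thus normality is well defined,
and so is the number of crossings of an oriented edge. Subpaths and left
translates of normal paths are normal.

By (G2), there is a unique normal path $[a,b]$ from a vertex $a$ to a
vertex~$b$. Hence a normal path never repeats a vertex, and \emph{two normal
paths with the same origin which share a vertex coincide up to that vertex}. The
same holds for two normal paths with the same end, from the shared vertex
onwards.

An edge which arrives at $g$ reading $s$ comes from $gs^{-1}\D=g\,\partial s\D$,
so its reverse reads $\partial s$ from~$g$. As $S(\partial s)=I\setminus F(s)$,
normality has a symmetric description:
\begin{itemize}
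\item[(P)] A path is normal if and only if, at each interior vertex $g$, the
letters $s,t$ leading from $g$ to its two neighbours on the path satisfy
$S(s)\cap S(t)=\emptyset$.
\end{itemize}
In particular $[b,a]$ is the reverse of $[a,b]$.

\section{Gates}\label{S:gates}

Let $\alpha$ and $\beta$ be the simple braids given by the following lists of
the numbers $1,\dots,n$:
\[
\alpha:\ \ 1,3,5,\dots,\ 2,4,6,\dots\qquad\qquad
\beta:\ \ \dots,5,3,1,\ \dots,6,4,2.
\]
In both lists the $m=\lceil n/2\rceil$ odd numbers come first. By (G1),
\begin{equation}\label{E:ab}
S(\alpha)=\{m\},\qquad S(\beta)=I\setminus\{m\},\qquad
F(\alpha)=F(\beta)=\{i\in I:\ i\text{ even}\}.
\end{equation}
So $\alpha$ and $\beta$ are letters, and $\beta\cdot\bar\alpha$ is a normal
word. For $n=4$ it is $\sigma_1\sigma_3\sigma_2\cdot\sigma_2$.

\begin{definition}[gate]
A \emph{gate} is an oriented path with two edges which reads
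$\beta\cdot\bar\alpha$ from some representative of its first vertex. Its three
vertices are its \emph{entrance}, its \emph{center} and its \emph{exit}. We
denote by $\nu(a,b)$ the number of gates of $[a,b]$, that is, of subpaths which
are gates for the orientation from $a$ to~$b$.
\end{definition}

Clearly $\nu(ga,gb)=\nu(a,b)$. The two lists above have the same inversions
between odd and even entries, and only $\beta$ has any others. Hence the first
edge of a gate has more crossings than the second. In particular, two gates of a
path never share an edge.

\begin{prop}\label{P:criterion}
Let $x$ be a braid such that $[1,x]$ has three gates
$\gamma_1,\gamma_2,\gamma_3$, in this order. Suppose that $\gamma_1$ has no
vertex on $[x^{-1},1]$ and that $\gamma_3$ has no vertex on $[x,x^2]$. Then $x$
is pseudo-Anosov.
\end{prop}

The proof occupies the next section.

\section{Triangles and the proof of Proposition~\ref{P:criterion}}
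\label{S:proof}

We first show that a detour cannot avoid a gate.

\begin{lemma}\label{L:gate}
Let $\gamma$ be a gate of $[a,b]$, and let $c$ be any vertex. Then $[a,c]$
contains the entrance of $\gamma$, or $[c,b]$ contains the exit of~$\gamma$.
\end{lemma}

\begin{proof}
After a translation, $a=1$ and $[a,b]$ reads
$u\cdot\beta\cdot\bar\alpha\cdot v$ from~$1$. Here $u$ and $v$ are normal words,
possibly empty, the entrance of $\gamma$ is~$u$, and its exit is
$z=u\beta\bar\alpha$. If $u$ is not empty, then $F(u)$ contains
$S(\beta)=I\setminus\{m\}$, and $F(u)\neq I$ by (G3). So in any case
$F(u)\subset S(\beta)$. Two applications of \eqref{E:suffix} give
$F(u\beta)=F(\beta)=S(\bar\alpha)$, and then
\[
F(z)=F(\bar\alpha)=\{m\}.
\]
Let $g$ be the representative of $c$ with infimum~$0$.

Suppose that $z\preccurlyeq g$. Then $g=ug'$ with $\beta\preccurlyeq g'$ and
$\inf g'=0$. Thus $S(g')$ contains $I\setminus\{m\}$ and is not~$I$, so
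$S(g')=S(\beta)$. Therefore $u$ followed by the normal word of $g'$ is normal,
and $[a,c]$ passes through~$u$.

Otherwise, put $t=g\wedge z$ and write $g=tg'$ and $z=tz'$. Then $g'$ and $z'$
have infimum~$0$, we have $S(g')\cap S(z')=\emptyset$, and $z'\neq1$. The last
letter $s$ of the normal word of $z'$ is a suffix of~$z$, so
$F(s)=\{m\}=F(\bar\alpha)$. Hence the normal word of $z'$ followed by $v$ is
normal. It is the word read by $[t,b]$, and so $[t,b]$ passes through~$z$. The
path $[t,c]$ reads the normal word of~$g'$. By (G2) and~(P), the path $[c,t]$
followed by $[t,b]$ is normal. It is therefore $[c,b]$, and it contains~$z$.
\end{proof}

\begin{lemma}\label{L:triangle}
For any vertices $a,b,c$, all but at most two of the gates of $[a,b]$ are gates
of $[a,c]$ or of $[c,b]$. In particular
$\nu(a,b)\leqslant\nu(a,c)+\nu(c,b)+2$.
\end{lemma}

\begin{proof}
Number the gates of $[a,b]$ in order. Let $\gamma_i$ be the last one whose
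entrance lies on $[a,c]$, with $i=0$ if there is none. Then $[a,c]$ contains all
the gates before~$\gamma_i$. If $\gamma_{i+1}$ exists, then $[c,b]$ contains its
exit by Lemma~\ref{L:gate}, and hence all the gates after it.
\end{proof}

\begin{lemma}\label{L:twist}
If $y$ commutes with $\Delta_j^2$, where $2\leqslant j\leqslant n-1$, then
$\nu(1,y)\leqslant4$.
\end{lemma}

\begin{proof}
Let $T=\Delta_j^{2K}$ with $K\geqslant1$. Since $S(\Delta_j)=F(\Delta_j)$, the
normal word of $T$ is $\Delta_j\cdots\Delta_j$. Thus all edges of $[1,T]$ have
the same number of crossings, and likewise all edges of $[yT,y]=y[T,1]$. So
neither path has a gate. We apply Lemma~\ref{L:triangle} to $[1,y]$ with $c=T$,
and then to $[T,y]$ with $c=yT$. It shows that all but at most four of the gates
of $[1,y]$ lie on
\[
[T,yT]=[T,Ty]=T[1,y].
\]
It remains to choose $K$ so that $T[1,y]$ and $[1,y]$ are disjoint. The infinite
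cyclic group $\langle\Delta_j^2\rangle$ acts freely on the vertices: if $T$
fixed the vertex $g$, then $T=g\Delta^ig^{-1}$ for some~$i$, so
$T^2=\Delta^{2i}$, contrary to (G2). As $[1,y]$ is finite, every large $K$ will
do.
\end{proof}

\begin{lemma}\label{L:axis}
Let $x$ be as in Proposition~\ref{P:criterion}, and let $o$ be the center
of~$\gamma_2$. The paths $x^i[o,xo]$, for $i\in\Z$, join up to form a
bi-infinite normal path $L$, which contains the part of $[1,x]$ from the exit
of $\gamma_1$ to the entrance of~$\gamma_3$. In particular
$\nu(o,x^Mo)\geqslant M-1$ for all $M\geqslant1$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:gate} to the gate $\gamma_3$ of $[o,x]$, with $c=xo$. The
vertices of $[xo,x]$ lie on $[x,x^2]$, which misses~$\gamma_3$. Hence $[o,xo]$
contains the entrance of~$\gamma_3$, and it follows $[1,x]$ from $o$ to that
vertex.

Next we apply the lemma to the gate $\gamma_1$ of $[1,o]$, with $c=x^{-1}o$. The
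vertices of $[1,x^{-1}o]$ lie on $[x^{-1},1]$, which misses~$\gamma_1$. Hence
$[x^{-1}o,o]$ contains the exit of~$\gamma_1$, and it follows $[1,x]$ from that
vertex to~$o$.

So the two edges of $L$ at $o$ form the gate~$\gamma_2$, and its two edges at
$x^io$ form the gate $x^i\gamma_2$. Normality being a local condition, $L$ is
normal. Its subpath $[o,x^Mo]$ has the gates $x^i\gamma_2$ for $0<i<M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:criterion}]
Suppose that $x$ is not pseudo-Anosov, and take $N$ and $g$ as in~(NT). For every
positive multiple $M$ of~$N$, Lemma~\ref{L:twist} gives
$\nu(g,x^Mg)=\nu(1,g^{-1}x^Mg)\leqslant4$. By Lemmas~\ref{L:axis}
and~\ref{L:triangle},
\begin{align*}
M-1\leqslant\nu(o,x^Mo)
&\leqslant\nu(o,g)+\nu(g,x^Mg)+\nu(x^Mg,x^Mo)+4\\
&\leqslant\nu(o,g)+\nu(g,o)+8.
\end{align*}
This is false for large~$M$.
\end{proof}

\section{Counting pseudo-Anosov braids}\label{S:generic}

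\begin{theorem}\label{T:main}
Let $n\geqslant3$ and $\theta=(1-(n!)^{-8})^{1/40}<1$. The braids which are not
pseudo-Anosov make up a proportion at most $5(l+1)(2l+1)\,\theta^l$
of~$\ball l$. In particular, this proportion decays exponentially with~$l$.
\end{theorem}

For $i,j\in I$, let $e_{i,j}=\sigma_i\sigma_{i\pm1}\cdots\sigma_j$, where the
indices run monotonically from $i$ to~$j$. This is a letter, with
$S(e_{i,j})=\{i\}$ and $F(e_{i,j})=\{j\}$. Let $W_r$ be the number of normal
words with $r$ letters. Any normal word can be extended by $e_{i,j}$, for a
suitable $i$ and every~$j$. Since $|I|\geqslant2$, we get
\begin{equation}\label{E:growth}
W_{r+1}\geqslant2W_r.
\end{equation}

\begin{lemma}\label{L:bridge}
For any letters $s$ and $t$, there is a word $w$ of eight letters, containing
$\beta\cdot\bar\alpha$, such that $s\cdot w\cdot t$ is normal.
\end{lemma}

\begin{proof}
Choose $i\in F(s)$ and $j\in I\setminus S(t)$, and put $f=\partial e_{n-j,m}$.
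Then $\partial f=\tau(e_{n-j,m})=e_{j,n-m}$, so (G1) gives
$S(f)=I\setminus\{m\}$ and $F(f)=I\setminus\{j\}$. By \eqref{E:ab} we can take
\[
w=e_{i,m}\cdot\alpha\cdot\bar\beta\cdot\beta\cdot\bar\alpha\cdot\alpha\cdot
\bar\beta\cdot f.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:count}
Fix $\epsilon\in\Z$ and $r\geqslant0$. Of the $W_r$ braids
$x=x_1\cdots x_r\Delta^\epsilon$ with $x_1\cdots x_r$ normal, at most
$5\theta^rW_r$ are not pseudo-Anosov.
\end{lemma}

\begin{proof}
We may assume $r\geqslant40$, since otherwise $5\theta^r>1$. Put
$k=\lfloor r/5\rfloor$ and $\delta=(n!)^{-8}$. Choose the normal word uniformly
at random, and cut it into five pieces of lengths $k$, $k$, $r-4k$, $k$, $k$.
Let $v_i=x_1\cdots x_i\D$, for $0\leqslant i\leqslant r$, be the vertices of
$[1,x]$. We consider two conditions:
\begin{enumerate}
\item each of the three inner pieces contains $\beta\cdot\bar\alpha$;
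\item $v_{r-k}\neq xv_k$.
\end{enumerate}
Condition (2) says that $[x,1]$ and $[x,x^2]$ separate before completing $k$
edges. So do their translates $[1,x^{-1}]$ and $[1,x]$. Hence the vertices $v_i$
with $k\leqslant i\leqslant r-k$ lie neither on $[x,x^2]$ nor on $[x^{-1},1]$.
If (1) holds as well, then Proposition~\ref{P:criterion} applies, with one gate
from each inner piece, and $x$ is pseudo-Anosov.

An inner piece contains $\lfloor k/8\rfloor$ disjoint blocks of eight
consecutive positions. Given all the letters outside one block, there are at
most $(n!)^8$ ways to fill it, all equally likely. By Lemma~\ref{L:bridge}, at
least one of them contains $\beta\cdot\bar\alpha$. So each block misses
$\beta\cdot\bar\alpha$ with conditional probability at most $1-\delta$, whatever
happens in the other blocks. Therefore (1) fails with probability at most
$3(1-\delta)^{\lfloor k/8\rfloor}$.

If (2) fails, then
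$x_{r-k+1}\cdots x_r\in\D\,(\Delta^\epsilon x_1\cdots x_k)^{-1}$. This right
coset has only one element of infimum~$0$, so the last $k$ letters are
determined by the first~$k$. By \eqref{E:growth}, this happens with probability
at most $W_{r-k}/W_r\leqslant2^{-k}$.

The sum of the two bounds is at most
$4(1-\delta)^{\lfloor r/40\rfloor}\leqslant4\theta^r/(1-\delta)
\leqslant5\theta^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
A product $x$ of $p$ simple braids and $q$ inverses of simple braids, in any
order, satisfies $\Delta^{-q}\preccurlyeq x\preccurlyeq\Delta^p$. By (G2), every
element of $\ball l$ thus has $|\epsilon|\leqslant l$ and $r\leqslant l$. On the
other hand, $\ball l$ contains the $W_l$ braids with $\epsilon=0$ and $r=l$. By
Lemma~\ref{L:count} and \eqref{E:growth}, and because $\theta\geqslant\frac12$,
the proportion to be estimated is at most
\[
(2l+1)\sum_{r=0}^l5\theta^r\,\frac{W_r}{W_l}
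\ \leqslant\ 5(2l+1)\sum_{r=0}^l\theta^r\,2^{-(l-r)}
\ \leqslant\ 5(l+1)(2l+1)\,\theta^l.\qedhere
\]
\end{proof}

\section{A further consequence}\label{S:further}

In the language of paths, a braid $y\notin\D$ is \emph{rigid} if $[1,y]$
followed by $[y,y^2]$ is normal. Let $x$ have a normal word of $r$ letters, and
write normal forms with the power of $\Delta$ on the left. Following \cite{CW},
a conjugation of $x$ is \emph{non-intrusive} if the normal form of the conjugate
contains the subword formed by the letters of $x$ in positions
$2\lceil r/5\rceil+1$ to $r-2\lceil r/5\rceil$.

\begin{corollary}\label{C:rigid}
The bound of Theorem~\ref{T:main} also holds for the proportion of braids in
$\ball l$ which have no non-intrusive conjugation to a rigid pseudo-Anosov
braid.
\end{corollary}

\begin{proof}
It is enough to find such a conjugation when $x$ satisfies conditions (1)
and~(2) in the proof of Lemma~\ref{L:count}. Put $h=x_1\cdots x_{2k}$ and
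$y=h^{-1}xh$. The normal path $L$ of Lemma~\ref{L:axis} contains
$[v_{2k},v_{r-2k}]$, and $x$ shifts $L$ forwards. So $[h,xh]$ and $[xh,x^2h]$
are consecutive subpaths of~$L$, and $y$ is rigid. The vertex $xh$ lies on
$[x,x^2]$, so by~(2) it is not on $[v_{2k},v_{r-2k}]$. It therefore comes after
$v_{r-2k}$ on~$L$, and the normal word of $y$ begins with
$x_{2k+1}\cdots x_{r-2k}$. Moving the powers of $\Delta$ to the left changes the
letters of $x$ and of $y$ by powers of~$\tau$. As $k\leqslant\lceil r/5\rceil$,
one of $y$ and $\tau(y)$ is the required conjugate.
\end{proof}

\end{document}
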